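\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\phi\varphi
\newcommand\Z{\mathbb Z}
\newcommand\Sing{\mathfrak S}
\newcommand\re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The exact range of equidistribution of $A(n)$]{The exact range of equidistribution of the Alladi--Erd\H{o}s function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(n)$ be the sum of the prime factors of $n$, counted with multiplicity. Pollack and Singha Roy showed that the values $A(n)$, $n\le x$, are equidistributed modulo $q$ when $q$ is at most a fixed power of $\log x$. We prove, unconditionally, that they are equidistributed modulo $q$ if and only if $q=o(Q(x))$, where
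\[
Q(x)=e^{\gamma}\min_{2\le y\le x}\frac{y}{\rho(\log x/\log y)}=\exp\Big((1+o(1))\sqrt{2\log x\log\log x}\Big)
\]
and $\rho$ is Dickman's function. The proof shows that popular values of $A$ are the only obstruction, and counts their preimages by a local limit theorem. For every additive function given at the primes by a polynomial of degree $D$, we show that the threshold for prime moduli is $\exp((1+o(1))\sqrt{2D\log x\log\log x})$.
\end{abstract}

\maketitle

\section{Introduction}
Once an arithmetic function is known to be equidistributed to every fixed modulus, one wants to know how fast the modulus may grow with the number $x$ of inputs. For the classical additive and multiplicative functions, the results of \cite{akande,LPR,PSR23,PSR24,SR} stop at a fixed power of $\log x$, the limit of the Siegel--Walfisz theorem. Lebowitz-Lockard, Pollack and Singha Roy \cite{LPR} asked for the correct range in the cases of Euler's function and the sum of proper divisors. They observed that a single value with very many preimages must eventually put an end to equidistribution. In this paper we answer the same question for the \textsf{Alladi--Erd\H{o}s function} $A(n)\coloneqq\sum_{p^k\parallel n}kp$. We show that popular values are the only obstruction, and we obtain a necessary and sufficient condition on the modulus. Euler's function is not treated here.

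Put
\[
N(x;q,a)\coloneqq\#\{n\le x: A(n)\equiv a \bmod q\},\qquad R(x,m)\coloneqq\#\{n\le x:A(n)=m\}.
\]
For $q=q(x)$, we say that $A(n)$ is \textsf{equidistributed modulo $q$} if $N(x;q,a)\sim x/q$ as $x\to\infty$, uniformly in $a$. For fixed $q$ this follows from a criterion of Delange \cite{delange}, and error terms were found by Alladi and Erd\H{o}s \cite{AE} and by Goldfeld \cite{goldfeld}. Pollack and Singha Roy proved equidistribution for $q\le(\log x)^K$ in \cite{PSR23}. In \cite[Theorem 1.2]{PSR24} they showed that, in the same range,
\begin{equation}\label{eq:PSR}
N(x;q,a)=\frac xq+O\left(\frac{x}{q(\log x)^{1/2-\epsilon}}\right).
\end{equation}
Our first theorem reaches moduli of size $x^{o(1)}$. It says that in each residue class only one value, the smallest, can cause an irregularity.

\begin{thm}\label{thm:structure}
Uniformly for $q\le x^{1/(\log\log x)^5}$ and integers $|a|\le q/2$, we have
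\begin{equation}\label{eq:structure}
N(x;q,a)=\frac xq+R(x,a)+O\left(\frac xq\left(\frac1{\sqrt{\log x}}+(\log\log x)^5\,\frac{\log q}{\log x}\right)\right).
\end{equation}
Moreover, for arbitrary $q=q(x)$, we have $\min_aN(x;q,a)\sim x/q$ if and only if $\log q=o(\log x)$.
\end{thm}

To make use of \eqref{eq:structure}, we need to know $R(x,m)$ where it is large. This happens when $m$ is a bounded power of
\[
E\coloneqq\exp\big(\sqrt{\log x\log\log x}\big).
\]
Let $\rho$ denote Dickman's function and $\gamma$ Euler's constant.

\begin{thm}\label{thm:local}
Fix $K>1$. As $x\to\infty$, uniformly for integers $m\in[E^{1/K},E^K]$,
\[
R(x,m)\sim\frac{e^{-\gamma\theta}}{\Gamma(\theta)}\cdot\frac{x\rho(u)}{m},\qquad\text{where }u\coloneqq\frac{\log x}{\log m},\quad\theta\coloneqq\frac{u\log u}{\log m}.
\]
\end{thm}

Together these lead to our main result. Define
\[
Q(x)\coloneqq e^{\gamma}\min_{2\le y\le x}\frac{y}{\rho(\log x/\log y)}.
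\]

\begin{thm}\label{thm:main}
As $x\to\infty$, we have $\max_mR(x,m)\sim x/Q(x)$. Uniformly for \emph{all} positive integers $q$,
\begin{equation}\label{eq:main}
\max_a\left|N(x;q,a)-\frac xq\right|=(1+o(1))\frac{x}{Q(x)}+O\left(\frac{x(\log\log x)^6}{q\sqrt{\log x}}\right).
\end{equation}
Consequently, $A(n)$ is equidistributed modulo $q$ if and only if $q=o(Q(x))$.
\end{thm}

Thus only the size of the modulus matters, and not its factorization. Writing $\log_k$ for the $k$-fold logarithm, we shall see that
\begin{equation}\label{eq:Qsize}
Q(x)=\exp\Big(\sqrt{2\log x\,\big(\log_2x+\log_3x-2-\log2+o(1)\big)}\Big).
\end{equation}
If $q\sim\kappa Q(x)$ with $\kappa>0$ fixed, then the fullest class holds asymptotically $1+\kappa$ times its share. For fixed $\epsilon\in(0,1/2)$, Theorem \ref{thm:main} shows that \eqref{eq:PSR} holds for all $a$ exactly when $q\ll Q(x)/(\log x)^{1/2-\epsilon}$. Together with \eqref{eq:structure}, it also removes the $\epsilon$ from \eqref{eq:PSR} when $\log q\le\sqrt{\log x}/(\log_2x)^5$. By \cite{goldfeld}, the resulting error term is attained for $q=6$.

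The scale $E$ is familiar from problems about smooth numbers. The closest precedent for the first assertion of Theorem \ref{thm:main} is the determination of the most popular value of the largest prime factor, by De Koninck \cite{DK} and McNew \cite{mcnew}. In that problem each fiber is itself a count of smooth numbers, whereas $R(x,m)$ counts the solutions of an additive problem in primes. Essentially the same minimization as in $Q(x)$ occurs in \cite{CGPT} and \cite{mcnew}. The scale $E$ also appears in the bounds of De Koninck and Luca \cite{DKL} for integers divisible by the sum of their prime factors.

Our last theorem concerns \textsf{polynomially-defined} additive functions, meaning additive functions $g\colon\mathbb N\to\Z$ with $g(p)=G(p)$ for all primes $p$, where $G\in\Z[T]$ is nonconstant. No condition is placed on $g$ at higher prime powers. Akande \cite{akande} and Singha Roy \cite{SR} studied these functions for moduli up to a power of $\log x$. Akande showed that when $\deg G\ge2$, equidistribution can already fail in that range for composite moduli. For prime moduli it lasts much longer.

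\begin{thm}\label{thm:poly}
Fix a polynomially-defined additive function $g$, let $D\coloneqq\deg G$, and fix $\epsilon>0$. There is a constant $q_0=q_0(G)$ such that
\[
\#\{n\le x:g(n)\equiv a\bmod q\}=\frac xq+O\left(\frac{x(\log_2x)^6}{q\sqrt{\log x}}\right),
\]
uniformly in $a$ and in primes $q$ with $q_0<q\le E^{\sqrt{2D}-\epsilon}$. On the other hand, for large $x$ and every integer $q\ge E^{\sqrt{2D}+\epsilon}$, some class modulo $q$ contains $g(n)$ for more than $E^{\epsilon/2}x/q$ integers $n\le x$.
\end{thm}

Following \cite{PSR23}, we separate the inputs with several large prime factors from the rest. On the former, additive characters with small denominator are handled by the prime-by-prime replacement argument of \cite{PSR24}. For large denominators we use exponential sums over primes, as Banks, Harman and Shparlinski \cite{BHS} did for the largest prime factor. Five prime factors save enough for us to sum over all characters. We therefore need nothing about zeros of $L$-functions beyond the Siegel--Walfisz theorem, and in particular we do not use the recently announced zero-free half-plane \cite{openai}. The threshold is decided by the smooth inputs. To count those in a fiber of $A$, we draw three prime factors with probability proportional to their size and apply the three primes theorem. Size-biasing is a standard device for local limit theorems in logarithmic combinatorial structures; see \cite{ABT}.

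\subsection*{Notation and conventions:}
The letters $p$ and $P$ denote primes, $P(n)$ is the largest prime factor of $n$ (with $P(1)=1$), and $e(t)\coloneqq e^{2\pi it}$. We write $\Omega_Y(n)$ for the number of prime factors of $n$ exceeding $Y$, counted with multiplicity. An integer $n$ is \textsf{$Y$-smooth} if $P(n)\le Y$, and $\Psi(X,Y)$ counts such $n\le X$. Implied constants may depend on $G$ and on parameters described as fixed. Throughout, $x$ is large and
\[
L\coloneqq\log x,\qquad L_2\coloneqq\log_2x,\qquad x_1\coloneqq x^{1/L_2}.
\]
Every $n\le x$ has at most $2L$ prime factors.

By \cite{CEP}, $\Psi(X,Y)=X\exp(-(1+o(1))v\log v)$ when $v=\log X/\log Y\to\infty$ and $Y\ge(\log X)^2$. Hence, for fixed $B$ and for $c$ in a fixed compact subset of $(0,\infty)$,
\begin{align}
\Psi(X,2x_1)&\ll XL^{-B}&&(\sqrt x\le X\le2x),\label{eq:sm1}\\
\Psi(X,E^c)&=XE^{-1/(2c)+o(1)}&&(X=x^{1+o(1)}).\label{eq:sm2}
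\end{align}
The standard upper bound for sums of nonnegative multiplicative functions \cite[Chapter III.3]{tenenbaum} gives
\begin{equation}\label{eq:HT}
\sum_{n\le2x}\lambda^{\Omega_Y(n)}\ll x\left(\frac{\log Y}{L}\right)^{1-\lambda}\qquad(0<\lambda\le1,\ 2\le Y\le x).
\end{equation}

\section{Reduction to a single fiber: Proof of Theorem \ref{thm:structure}}\label{sec:structure}
The first two results of this section will also be used for Theorem \ref{thm:poly}. We therefore work in either of the following settings:
\begin{itemize}
\item[(I)] $g=A$, $G(T)=T$, $D=1$, and $q$ is any positive integer;
\item[(II)] $g$ is as in Theorem \ref{thm:poly}, and $q>q_0$ is prime.
\end{itemize}
We choose $q_0$ larger than $25D^2$ and than the absolute value of the leading coefficient of $G$. In both settings, every congruence $G(v)\equiv b\pmod q$ has at most $D$ solutions. Put
\[
z_0\coloneqq\exp(L^{1/3}),\qquad z\coloneqq q^3z_0.
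\]
Adapting the terminology of \cite{PSR23}, we call $n$ \textsf{convenient} if $\Omega_z(n)\ge5$. Let $I$ be the number of inconvenient $n\le2x$.

\begin{prop}\label{prop:convenient}
If $z\le x$, then for every $a$,
\[
\#\{n\le x:n\text{ convenient},\ g(n)\equiv a\bmod q\}=\frac xq+O\left(\frac{xL^{-1/2}+I}{q}\right).
\]
\end{prop}

\begin{proof}
Let $w$ be a smooth nonincreasing function that equals $1$ on $[0,1-1/L]$, vanishes on $[1+1/L,\infty)$, and satisfies $w^{(j)}\ll_jL^j$. The indicator of $[0,1]$ lies between two such functions, so it suffices to prove the estimate with $n$ weighted by $w(n/x)$. The weighted count is
\[
\frac1q\sum_{d\mid q}\sum_{\substack{r\bmod d\\(r,d)=1}}e\Big(-\frac{ar}d\Big)S(r/d),\qquad S(r/d)\coloneqq\sum_{n\text{ convenient}}w(n/x)\,e\Big(\frac{rg(n)}d\Big).
\]
For $d=1$ we have $S(0)=x+O(x/L+I)$. We must show that the other $|S(r/d)|$ add up to $O(xL^{-1/2}+I)$.

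In setting (I), the denominators $d\in\{2,3,4,6\}$ are covered by the estimate $\sum_{n\le X}e(rA(n)/d)\ll X/\sqrt{\log X}$ for fixed $d>1$ and $(r,d)=1$; see \cite{AE} and \cite[Theorem 1.1]{goldfeld}. It gives $S(r/d)\ll xL^{-1/2}+I$. We exclude these denominators from now on.

Let $f(n)\coloneqq e(rg(n)/d)$, a multiplicative function. For $(v,d)=1$ we expand
\begin{equation}\label{eq:expand}
e\Big(\frac{rG(v)}d\Big)=\sum_{\chi\bmod d}c_\chi\chi(v),\qquad|c_\chi|\le\frac{D\sqrt d}{\phi(d)}.
\end{equation}
The inequality is the bound for Gauss sums in setting (I), and Weil's bound in setting (II). Let $\beta$ be the coefficient of the principal character. Then $|\beta|\le1/4$. In setting (I) this holds because $\beta=\mu(d)/\phi(d)$, and in setting (II) it holds by the choice of $q_0$.

\emph{Small denominators: $d\le L^{100}$.} The weight $w(n/x)$ is an average of sharp cutoffs $n\le X$ with $X\le2x$, so consider one of these. Only $O(x/z_0)$ integers $n\le X$ have a repeated prime factor exceeding $z_0$. Up to this error, the sum of $f(n)$ over convenient $n\le X$ is
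\begin{equation}\label{eq:tuples}
\sum_{j\ge5}\frac1{j!}\sum_{P(k)\le z_0}f(k)\sum_{\substack{p_1,\dots,p_j>z_0,\ kp_1\cdots p_j\le X\\p_i>z\text{ for at least five }i}}f(p_1)\cdots f(p_j).
\end{equation}
Here and below we use that the weights $1/j!$ attached to a given integer add up to at most $1$.

If all variables except $p_i$ are fixed and have product $n'$, then $p_i$ runs over a subinterval of $(z_0,X/n']$. Since $d\le(\log z_0)^{300}$, the Siegel--Walfisz theorem lets us replace $f(p_i)$ by $\beta$ at a cost of $O(xL^{-202}/n')$. Doing this for $i=1,\dots,j$ in turn changes \eqref{eq:tuples} by
\[
\ll xL^{-202}\sum_{n'\le2x}\frac1{n'}\ll xL^{-201}.
\]
By \eqref{eq:HT}, what is left has absolute value at most
\[
\sum_{\substack{n\le2x\\\Omega_{z_0}(n)\ge5}}|\beta|^{\Omega_{z_0}(n)}\le(4|\beta|)^5\sum_{n\le2x}4^{-\Omega_{z_0}(n)}\ll|\beta|^5x\left(\frac{\log z_0}{L}\right)^{3/4}=|\beta|^5xL^{-1/2}.
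\]
There are at most $L^{200}$ fractions $r/d$ with $d\le L^{100}$, and $\sum_d\phi(d)(\sqrt d/\phi(d))^5$ converges. So the small denominators contribute $O(xL^{-1/2})$.

\emph{Large denominators: $d>L^{100}$.} A theorem of Vaughan \cite{vaughan75} states that, with $l=\log(td)$,
\[
\sum_{\chi\bmod d}\Big|\sum_{n\le t}\Lambda(n)\chi(n)\Big|\ll tl^3+t^{3/4}d^{5/8}l^{23/8}+t^{1/2}dl^{7/2}.
\]
For $z\le t\le2x$ we have $t\ge d^3$, and the right side is $O(tL^4)$. By \eqref{eq:expand}, it follows that $\sum_{p\le t}f(p)\log p\ll tL^5d^{-1/2}$ for such $t$. Partial summation now gives
\[
H(s)\coloneqq\sum_{z<p\le2x}\frac{f(p)}{p^s}\ll|s|L^6d^{-1/2}\qquad(\re s=1).
\]
Put $F(s)\coloneqq\sum_{P(k)\le z}f(k)k^{-s}$ and $\widetilde w(s)\coloneqq\int_0^\infty w(t)t^{s-1}\,dt$. By Mellin inversion,
\[
S(r/d)=\frac1{2\pi i}\int_{(1)}\widetilde w(s)x^sF(s)\sum_{j\ge5}\frac{H(s)^j}{j!}\,ds+O\Big(\frac xz\Big),
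\]
where the error accounts for the $n$ with a repeated prime factor exceeding $z$. On the line of integration we have $\widetilde w(s)\ll L^6|s|^{-7}$, and $|F(s)|e^{|H(s)|}\ll L$ by Mertens' theorem. The sum over $j$ is at most $|H(s)|^5e^{|H(s)|}$ in absolute value. Hence $S(r/d)\ll xL^{37}d^{-5/2}+x/z$, and the large denominators contribute
\[
\ll xL^{37}\sum_{d>L^{100}}d^{-3/2}+\frac{xq}z\ll\frac xL.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:reduce}
Let $q\le x^{1/L_2^5}$. Let $N^*$ be the number of inconvenient $x_1$-smooth $n\le x$ with $g(n)\equiv a\pmod q$. Then
\[
\#\{n\le x:g(n)\equiv a\bmod q\}=\frac xq+N^*+O\left(\frac xq\left(L^{-1/2}+\frac{L_2^5\log q}{L}\right)\right).
\]
\end{lem}

\begin{proof}
In this range $z\le x_1$. An inconvenient $n\le2x$ with $P\coloneqq P(n)>x_1$ has the form $n=kP$ with $\Omega_z(k)\le3$. The sum of $1/k$ over such $k\le2x$ is at most
\[
\prod_{p\le z}\Big(1-\frac1p\Big)^{-1}\Big(1+\sum_{p\le2x}\frac1p\Big)^3\ll L_2^3\log z.
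\]
Given $k$, there are $O(xL_2/(kL))$ primes $P\in(x_1,2x/k]$. Together with \eqref{eq:sm1}, this shows that $I\ll xL_2^4(\log z)/L$.

If also $g(n)\equiv a\pmod q$, then $P$ lies in one of at most $D$ classes modulo $q$, unless $P\mid k$. The latter case accounts for $O(x/x_1)$ integers, which is negligible. Otherwise the Brun--Titchmarsh inequality leaves $O(xL_2/(k\phi(q)L))$ choices of $P$. Since $q/\phi(q)\ll L_2$, there are $O(xL_2^5(\log z)/(qL))$ such $n$. The lemma follows from Proposition \ref{prop:convenient}, as $\log z=3\log q+L^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $g=A$ and $|a|\le q/2$. Every $n\le x$ with $A(n)=a$ is $q$-smooth, and so is counted by $N^*$. Any other $n$ counted by $N^*$ has $A(n)\ge q/2$, and hence $P\coloneqq P(n)\ge q/(4L)$.

Write such an $n$ as $kP$, with $Y/2<P\le Y$ and $Y$ a power of $2$. Then $q/(4L)\le Y\le2x_1$. By \eqref{eq:sm1}, there are at most $\Psi(2x/Y,x_1)\ll x/(YL^3)$ choices of $k$. For each of them, the congruence leaves at most $Y/q+1\ll LY/q$ choices of $P$. Summing over the $O(L)$ values of $Y$ gives $N^*=R(x,a)+O(x/(qL))$. Now \eqref{eq:structure} follows from Lemma \ref{lem:reduce}.

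For the second assertion, note that $\min_aN(x;q,a)\le x/q$ always. If $\log q=o(L)$, then by \eqref{eq:HT},
\[
I\le16\sum_{n\le2x}2^{-\Omega_z(n)}\ll x\Big(\frac{\log z}L\Big)^{1/2}=o(x).
\]
So Proposition \ref{prop:convenient} gives $N(x;q,a)\ge(1+o(1))x/q$ for all $a$.

Conversely, suppose that $q\ge x^\delta$ along a sequence of $x$, with $\delta\in(0,1)$ fixed. The $(\rho(2/\delta)+o(1))x$ integers up to $x$ that are $x^{\delta/2}$-smooth all have $A(n)\le2Lx^{\delta/2}$, so their values occupy $o(q)$ classes. The average of $N(x;q,a)$ over the other classes is therefore at most $(1-\rho(2/\delta)+o(1))x/q$.
\end{proof}

\section{A local law for the Alladi--Erd\H{o}s function: Proof of Theorem \ref{thm:local}}\label{sec:local}
In this section we write $y\coloneqq m$ and $\Psi\coloneqq\Psi(x,y)$. If $y=E^c$, then $\theta=1/(2c^2)+o(1)$, so $\theta$ stays in a compact subset of $(0,\infty)$. It suffices to prove the theorem along sequences of pairs $(x,y)$ for which $\theta$ converges. From now on $\theta$ denotes the limit.

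We first recall some facts about smooth numbers. Let $\xi(v)$ be the positive solution of $e^\xi=1+v\xi$. Then $\xi(v)\sim\log v$ and $-\rho'(v)/\rho(v)=\xi(v)+O(1/v)$ as $v\to\infty$; see \cite[Chapter III.5]{tenenbaum} or \cite{mcnew}. By Hildebrand's theorem \cite{hildebrand},
\begin{equation}\label{eq:hild}
\Psi(X,Y)\sim X\rho(\log X/\log Y)\qquad(\sqrt x\le X\le x,\ \sqrt y\le Y\le y).
\end{equation}
Let $\alpha$ be the saddle point, defined by $\sum_{p\le y}(\log p)/(p^\alpha-1)=L$, and put $\zeta(\alpha,y)\coloneqq\prod_{p\le y}(1-p^{-\alpha})^{-1}$. In our range, Hildebrand and Tenenbaum \cite{HT} show that $(1-\alpha)\log y=\xi(u)+o(1)$ and $\Psi\asymp x^\alpha\zeta(\alpha,y)/\sqrt{L\log y}$. Hence $\alpha<1$, $\alpha\to1$, and
\begin{equation}\label{eq:saddle}
y^{1-\alpha}\sim\theta\log y,\qquad x^\alpha\zeta(\alpha,y)\ll L\Psi.
\end{equation}
For any fixed $C$, we also have
\begin{equation}\label{eq:dilate}
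\Psi(x/t,y)\ll t^{-\alpha}\Psi\quad(t\ge1),\qquad\Psi(x/t,y)\sim t^{-\alpha}\Psi\quad(1\le t\le y^C).
\end{equation}
The first estimate is due to de la Bret\`eche and Tenenbaum \cite[Th\'eor\`eme 2.4]{BT}. The second follows from \eqref{eq:hild} and the formula for $\rho'/\rho$. Finally,
\begin{equation}\label{eq:shrink}
\Psi(x/t,\tau y)\ll\tau^{\theta/4}t^{-\alpha}\Psi\qquad(1\le t\le y^3,\ 1/y\le\tau\le1).
\end{equation}
To see this, suppose first that $\tau\ge y^{-1/2}$. Replacing $y$ by $\tau y$ increases the argument of $\rho$ in \eqref{eq:hild} by at least $(u-3)\log(1/\tau)/\log y$. Since $-\rho'/\rho\ge(1+o(1))\log u$ along the way, the value of $\rho$ is multiplied by at most $\tau^{\theta/2}$. For smaller $\tau$, use the case $\tau=y^{-1/2}$ and the inequality $y^{-\theta/4}\le\tau^{\theta/4}$.

Let $Z$ be a nonnegative random variable with the \textsf{generalized Dickman law}, given by
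\[
\mathbb E\,e^{i\lambda Z}=\exp\left(\theta\int_0^1\frac{e^{i\lambda t}-1}{t}\,dt\right).
\]
It has a density $\omega_\theta$, and by \cite[Chapter 4]{ABT},
\begin{equation}\label{eq:density}
\omega_\theta(v)=\frac{e^{-\gamma\theta}}{\Gamma(\theta)}v^{\theta-1}\qquad(0<v\le1).
\end{equation}

\begin{lem}\label{lem:limit}
Let $x/y^3\le X\le x$, and choose $k$ uniformly among the $y$-smooth integers up to $X$. For each fixed $d$, the pair $(A(k)/y,\ A(k)\bmod d)$ converges in law to $(Z,U)$, where $U$ is uniform on $\Z/d\Z$ and independent of $Z$.
\end{lem}

\begin{proof}
Fix $\lambda\in\mathbb R$ and $r\in\Z$, and put $f(k)\coloneqq e^{i\lambda A(k)/y}e(rA(k)/d)$. By L\'evy's continuity theorem, it suffices to show that the mean of $f(k)$ tends to $\mathbb E\,e^{i\lambda Z}$ if $d\mid r$, and to $0$ otherwise.

Suppose that $d\mid r$. Write $f(k)=\sum_{b\mid k}h(b)$, where $h$ is multiplicative, supported on the $y$-smooth integers, and $|h(p^\nu)|\le|\lambda|p/y$ for $\nu\ge1$. The mean of $f$ is
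\[
\sum_bh(b)\frac{\Psi(X/b,y)}{\Psi(X,y)}.
\]
By \eqref{eq:dilate}, the ratio is always $O(b^{-\alpha})$, and it is $(1+o(1))b^{-\alpha}$ for $b\le y^C$. By \eqref{eq:saddle},
\[
\sum_b\frac{|h(b)|}{b^{\alpha-1/\log y}}\le\exp\Big(O\Big(\frac1y\sum_{p\le y}p^{1-\alpha}\Big)\Big)\ll1.
\]
So the terms with $b>y^C$ contribute $O(e^{-C})$. Letting $C\to\infty$ slowly, we find that the mean is
\[
\sum_b\frac{h(b)}{b^\alpha}+o(1)=\exp\Big(\sum_{p\le y}\frac{e^{i\lambda p/y}-1}{p^\alpha}\Big)+o(1).
\]
Now $p^{1-\alpha}\ll\log y$ for all $p\le y$, and $p^{1-\alpha}\sim\theta\log y$ when $p\asymp y$. By the prime number theorem, the last expression tends to $\mathbb E\,e^{i\lambda Z}$.

Suppose next that $d\nmid r$. We may assume that $(r,d)=1$ and $d>1$. Fix $\eta\in(0,1)$ and a smooth function $w$ with values in $[0,1]$, equal to $1$ on $[0,1-\eta]$ and to $0$ on $[1,\infty)$. By \eqref{eq:dilate}, inserting the weight $w(k/X)$ changes the mean by at most $\eta+o(1)$. We apply Mellin inversion on the line $s=\alpha+it$, where
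\[
\Big|\prod_{p\le y}\Big(1-\frac{f(p)}{p^s}\Big)^{-1}\Big|\le\zeta(\alpha,y)e^{-\Delta(t)},\qquad\Delta(t)\coloneqq\sum_{p\le y}\frac{1-\re(f(p)p^{-it})}{p^\alpha}.
\]
By \eqref{eq:saddle} and \eqref{eq:dilate}, we have $X^\alpha\zeta(\alpha,y)\ll L\Psi(X,y)$. So the weighted mean is
\[
\ll L\int_{-\infty}^\infty\frac{e^{-\Delta(t)}}{(1+|t|)^3}\,dt.
\]
The range $|t|>L$ contributes $O(1/L)$. For $|t|\le L$, note that $f(p)=e(rp/d)+O(p/y)$. The prime number theorem modulo $d$, with the classical error term, then gives
\[
\sum_{\sqrt y<p\le y}\frac{1-\re(f(p)p^{-it})}{p}=\int_{1/2}^1\Big(1-\frac{\mu(d)}{\phi(d)}\cos(vt\log y)\Big)\frac{dv}v+o(1).
\]
For $d\ge3$ the integral is at least $\frac12\log2$. For $d=2$ it is a positive continuous function of $t\log y$ that tends to $\log2$ at infinity. In both cases it is $\gg1$. Thus $\Delta(t)\gg y^{(1-\alpha)/2}\gg L^{1/4}$ for $|t|\le L$, and the weighted mean tends to $0$. Since $\eta$ was arbitrary, the lemma follows.
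\end{proof}

We need two facts about sums of three primes. The first is Vinogradov's theorem with the summands localized (see \cite[\S3.1]{vaughanHL}; it is also a special case of \cite[Theorem 1.8]{GT}). Fix $\delta>0$ and intervals $J_1,J_2,J_3\subset[\delta,1]$. Let $V$ be the convolution of their indicator functions, which is continuous. Then, uniformly for integers $N\le y$,
\begin{equation}\label{eq:vino}
\#\{(p_1,p_2,p_3):p_i/y\in J_i,\ p_1+p_2+p_3=N\}=\big(\Sing(N)V(N/y)+o(1)\big)\frac{y^2}{(\log y)^3}.
\end{equation}
Here $\Sing(N)=\sum_{d\ge1}\mu(d)c_d(N)/\phi(d)^3$, where $c_d$ is Ramanujan's sum. The series converges uniformly, so $\Sing$ is a uniform limit of periodic functions of mean $1$. The second fact is an upper bound for summands of unequal sizes.

\begin{lem}\label{lem:sieve}
Let $\sqrt y\le Y_1\le Y_2\le Y_3\le y$ and $N\le y$. The equation $p_1+p_2+p_3=N$ has $O(Y_1Y_2/(\log y)^3)$ solutions with $Y_i/2<p_i\le Y_i$.
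\end{lem}

\begin{proof}
Fix $p_1$ with $h\coloneqq N-p_1\ge1$. By the upper bound sieve, the number of possible $p_2$ is
\[
\ll\frac{Y_2}{(\log y)^2}\cdot\frac h{\phi(h)}\ll\frac{Y_2}{(\log y)^2}\sum_{d\mid h,\ d\le y^{1/4}}\frac1d,
\]
where the larger divisors were removed using the divisor bound. For each $d\le y^{1/4}$, the Brun--Titchmarsh inequality shows that $d\mid N-p_1$ for $O(Y_1/(\phi(d)\log y))$ of the primes $p_1$. Summing over $d$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Only $O(y)$ integers $n$ with $A(n)=y$ have fewer than three prime factors. For any other such $n$, list its prime factors with multiplicity. Draw three entries without replacement, each time with probability proportional to size. The chance of drawing the values $p_1,p_2,p_3$, in that order, is $c\,W(p_1/y,p_2/y,p_3/y)$, where
\[
W(t_1,t_2,t_3)\coloneqq\frac{t_1t_2t_3}{(1-t_1)(1-t_1-t_2)}
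\]
and $c$ is the number of ways to find these values at three distinct places in the list. These chances add up to $1$. Writing $n=kp_1p_2p_3$, we obtain
\begin{equation}\label{eq:bias}
R(x,y)=\sum_{\substack{kp_1p_2p_3\le x\\A(k)+p_1+p_2+p_3=y}}c\,W\Big(\frac{p_1}y,\frac{p_2}y,\frac{p_3}y\Big)+O(y).
\end{equation}
The error is $o(\Psi/y)$, since $\Psi/y=x^{1-o(1)}$. We have $1\le c\le(2L)^3$. Moreover $c=1$ unless two of the $p_i$ coincide or one of them divides $k$, in which case we call the term \textsf{degenerate}. Fix $\delta\in(0,1/4)$ and put $\kappa\coloneqq\min\{\theta/12,1/2\}$.

\emph{Step 1: the degenerate terms, and the terms with $\min_ip_i\le\delta y$, contribute $O((\delta^\kappa+o(1))\Psi/y)$.}

Split the sum into blocks according to the conditions
\[
\tau_iy/2<p_i\le\tau_iy\quad(i=1,2,3),\qquad\tau_4y/2<A(k)+1\le\tau_4y,
\]
where $\tau_1,\dots,\tau_4\in\{1,\frac12,\frac14,\dots\}$. In a nonempty block, all four $\tau_i$ are at least $1/y$, and one of them is at least $1/4$. Also
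\[
W\ll\frac{\tau_1\tau_2\tau_3}{(\tau_2+\tau_3+\tau_4)(\tau_3+\tau_4)}.
\]
The integer $k$ is $\tau_4y$-smooth and at most $8x/(y^3\tau_1\tau_2\tau_3)$. By \eqref{eq:shrink} and \eqref{eq:saddle}, the number of possible $k$ is
\[
\ll\tau_4^{\theta/4}\,\frac{\Psi\,(\log y)^3}{y^3\tau_1\tau_2\tau_3}.
\]
Let $\tau_{\min}\le\tau_{\mathrm{mid}}\le\tau_{\max}$ be $\tau_1,\tau_2,\tau_3$ in increasing order. We claim that, given $k$, the sum of $c$ over the triples of primes is
\begin{equation}\label{eq:triples}
\ll B\,\frac{\tau_{\min}\tau_{\mathrm{mid}}\,y^2}{(\log y)^3},\qquad\text{where }B\coloneqq\begin{cases}1&\text{if }\tau_{\min}\ge y^{-1/2},\\L^6&\text{otherwise.}\end{cases}
\end{equation}
In the second case this is trivial, as two of the primes determine the third. In the first case, Lemma \ref{lem:sieve} covers the nondegenerate triples. There are $O(L\tau_{\mathrm{mid}}y)$ degenerate triples, because $k$ has $O(L)$ prime factors. These contribute only $O(L^7y^{-1/2})$ times the bound in \eqref{eq:triples}.

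Multiplying these estimates, we see that the block contributes
\[
\ll\frac{B\Psi}{y}\cdot\tau_4^{\theta/4}\cdot\frac{\tau_1\tau_2}{\tau_{\max}(\tau_2+\tau_3+\tau_4)}\cdot\frac{\tau_3}{\tau_3+\tau_4}.
\]
The last factor is at most $(\tau_3/\tau_4)^\kappa$. The factor before it is $O((\tau_1\tau_2/\tau_4)^\kappa)$. Indeed, it is at most $\tau_2/(\tau_2+\tau_4)$, which suffices if $\tau_1\ge1/4$. If $\tau_1<1/4$, then $\tau_2+\tau_3+\tau_4\ge1/4$, and the factor is at most $4\min\{\tau_1,\tau_2\}$. Since $\theta/4\ge3\kappa$, the block contributes
\[
\ll\frac{B\Psi}y(\tau_1\tau_2\tau_3\tau_4)^\kappa.
\]
We now sum these geometric series. The blocks with $\tau_{\min}<y^{-1/2}$ give $O(L^6y^{-\kappa/2}\Psi/y)$. In the other blocks, the degenerate terms give $O(L^7y^{-1/2}\Psi/y)$, and the terms with $\tau_{\min}\le2\delta$ give $O(\delta^\kappa\Psi/y)$. This completes Step 1. The implied constants do not depend on $\delta$.

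\emph{Step 2: the main term.}

Define a measure $\nu_x$ on $(\delta,1]^3$ by placing mass $y/\Psi$ at $(p_1/y,p_2/y,p_3/y)$ for each term of \eqref{eq:bias} with all $p_i>\delta y$. Fix a box $J=\prod_i(a_i,b_i]\subset(\delta,1]^3$, and let $V$ be the corresponding function in \eqref{eq:vino}. For $x/y^3\le X\le x$, consider the solutions of
\[
A(k)+p_1+p_2+p_3=y,\qquad k\le X,\qquad(p_1/y,p_2/y,p_3/y)\in J.
\]
Any such $k$ is $y$-smooth. By \eqref{eq:vino} and Lemma \ref{lem:limit}, the number of solutions is
\begin{multline*}
\frac{y^2}{(\log y)^3}\sum_{\substack{k\le X\\P(k)\le y}}\Big(\Sing(y-A(k))\,V\Big(1-\frac{A(k)}y\Big)+o(1)\Big)\\
=\frac{y^2\Psi(X,y)}{(\log y)^3}\big(\mathbb E\,V(1-Z)+o(1)\big).
\end{multline*}
Here $\mathbb E\,V(1-Z)=\int_J\omega_\theta(1-t_1-t_2-t_3)\,dt$.

On $J$, the condition $kp_1p_2p_3\le x$ is implied by $k\le x/(y^3b_1b_2b_3)$, and it implies $k\le x/(y^3a_1a_2a_3)$. For fixed $v\in(0,1]$, the estimates \eqref{eq:dilate} and \eqref{eq:saddle} give
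\[
\Psi\Big(\frac x{y^3v},y\Big)\sim\frac{\theta^3(\log y)^3}{y^3v}\,\Psi.
\]
Hence, up to $o(1)$, the mass $\nu_x(J)$ lies between $\theta^3\,\mathbb E\,V(1-Z)/(b_1b_2b_3)$ and $\theta^3\,\mathbb E\,V(1-Z)/(a_1a_2a_3)$. Subdividing $J$, we conclude that
\[
\nu_x(J)\longrightarrow\theta^3\int_J\frac{\omega_\theta(1-t_1-t_2-t_3)}{t_1t_2t_3}\,dt.
\]
All these measures are supported on the compact set where $t_i\ge\delta$ and $t_1+t_2+t_3\le1$, and $W$ is continuous there. Combining this with Step 1, we get
\[
\frac y\Psi R(x,y)=\theta^3\int_{\substack{t_i>\delta\\t_1+t_2+t_3<1}}\frac{\omega_\theta(1-t_1-t_2-t_3)}{(1-t_1)(1-t_1-t_2)}\,dt+O(\delta^\kappa)+o(1).
\]
Let $\delta\to0$, substitute $s_j=1-t_1-\dots-t_j$, and use \eqref{eq:density}. Then $yR(x,y)/\Psi$ tends to
\[
\frac{e^{-\gamma\theta}}{\Gamma(\theta)}\,\theta^3\int_0^1\frac{ds_1}{s_1}\int_0^{s_1}\frac{ds_2}{s_2}\int_0^{s_2}s_3^{\theta-1}\,ds_3=\frac{e^{-\gamma\theta}}{\Gamma(\theta)}.
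\]
Since $\Psi\sim x\rho(u)$, the theorem follows.
\end{proof}

\section{The threshold for equidistribution: Proof of Theorem \ref{thm:main}}
Put $M\coloneqq\max_mR(x,m)$. If $A(n)=m\ge2$, then $P(n)\ge m/(2L)$, and $n$ is determined by $m$ and $n/P(n)$. Hence
\[
R(x,m)\le\min\{2Lx/m,\ \Psi(x,m)\}.
\]
By \eqref{eq:sm2}, it follows that $R(x,m)\le xE^{-2+o(1)}$ for $m$ outside $[E^{1/4},E^2]$. The same bound holds for $x\rho(L/\log y)/y$ when $y$ lies outside this interval.

For $y=E^c$ inside the interval, we have
\[
\frac{\rho(L/\log y)}{y}=E^{-c-1/(2c)+o(1)},\qquad\theta=\frac1{2c^2}+o(1).
\]
The function $c+1/(2c)$ has its unique minimum $\sqrt2$ at $c=1/\sqrt2$. By Theorem \ref{thm:local}, the maxima of $R(x,m)$ and of $\rho(L/\log y)/y$ are therefore both attained with $c=1/\sqrt2+o(1)$. At such points $\theta=1+o(1)$, so $e^{-\gamma\theta}/\Gamma(\theta)\to e^{-\gamma}$. Rounding $y$ to an integer changes $\rho(L/\log y)/y$ by a factor $1+o(1)$. We conclude that
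\begin{equation}\label{eq:M}
M\sim\frac x{Q(x)}=xE^{-\sqrt2+o(1)}.
\end{equation}

For $c=1/\sqrt2+o(1)$ we have $u\sim\sqrt{2L/L_2}$. De Bruijn's formula $\log\rho(u)=-u(\log u+\log_2u-1+o(1))$ then gives
\[
\log\frac y{\rho(u)}=\log y+\frac L{2\log y}\big(L_2+\log_3x-2-\log2+o(1)\big).
\]
Minimizing over $y$ yields \eqref{eq:Qsize}.

We turn to \eqref{eq:main}. If $q\le E^2$, then Theorem \ref{thm:structure} gives
\[
\max_a\Big|N(x;q,a)-\frac xq\Big|=\max_{|a|\le q/2}R(x,a)+O\Big(\frac{xL_2^6}{q\sqrt L}\Big).
\]
When $q\ge E$, the maximum on the right equals $M$, because $M$ is attained at some $m=E^{1/\sqrt2+o(1)}$. When $q<E$, both that maximum and $M$ are absorbed by the error term, by \eqref{eq:M}. This proves \eqref{eq:main} for $q\le E^2$.

Finally, let $q>E^2$ and $|a|\le q/2$. If $A(n)\equiv a\pmod q$ but $A(n)\ne a$, then $n=kP$ with $P\ge q/(4L)$. Thus $k\le4Lx/q$, and each $k$ allows at most $x/(kq)+1$ values of $P$. Hence $N(x;q,a)=R(x,a)+O(Lx/q)$. As $Lx/q=o(M)$, the left side of \eqref{eq:main} is $(1+o(1))M$. This completes the proof of \eqref{eq:main}, and the last assertion of the theorem follows on multiplying by $q/x$. \qed

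\begin{rmk}
At the threshold, the excess has a Gaussian profile. Let $e^\ell$ be a value of $y$ attaining the minimum in $Q(x)$, and put $h(v)\coloneqq\log\rho(L/v)-v$. Since $h'(\ell)=0$, the formula for $\rho'/\rho$ gives $h'(\ell+s)=-2s/\ell+o(\ell^{-1/2})$ for $s\ll\sqrt\ell$. Hence $h(\ell+t\sqrt\ell)=h(\ell)-t^2+o(1)$ for bounded $t$. If $q\sim\kappa Q(x)$ with $\kappa>0$ fixed, and $\log a=\ell+t\sqrt\ell$, then Theorems \ref{thm:structure} and \ref{thm:local} show that
\[
N(x;q,a)\sim\big(1+\kappa e^{-t^2}\big)\frac xq.
\]
\end{rmk}

\section{Polynomially-defined additive functions: Proof of Theorem \ref{thm:poly}}
Let $q$ be a prime with $q_0<q\le E^{\sqrt{2D}-\epsilon}$. By Lemma \ref{lem:reduce}, the first assertion will follow if only $O(x/(qL))$ of the $x_1$-smooth $n\le x$ satisfy $g(n)\equiv a\pmod q$.

Put $s\coloneqq2^D$. Hua's inequality, in the logarithmic form of \cite[Theorem 4]{hua}, states that
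\[
\int_0^1\Big|\sum_{v\le Y}e(\vartheta G(v))\Big|^s\,d\vartheta\ll Y^{s-D}(\log Y)^C\qquad(Y\ge2),
\]
for some $C=C(D)$. The integral bounds the number of representations of any given integer as $\sum_{i\le s/2}(G(v_i)-G(v_i'))$ with $1\le v_i,v_i'\le Y$. Only $O(1+Y^D/q)$ multiples of $q$ have such a representation. So for $2\le Y\le x$,
\[
\frac1q\sum_{r\bmod q}\Big|\sum_{Y/2<p\le Y}e\Big(\frac{rG(p)}q\Big)\Big|^s\ll L^CY^s\Big(\frac1q+\frac1{Y^D}\Big).
\]
By orthogonality and H\"older's inequality, if $x\ge Y_1\ge\dots\ge Y_s\ge2$, then any congruence $\sum_iG(p_i)\equiv b\pmod q$ has
\begin{equation}\label{eq:hua}
\ll L^CY_1\cdots Y_s\Big(\frac1q+\frac1{Y_s^D}\Big)
\end{equation}
solutions with $Y_i/2<p_i\le Y_i$.

Let $n\le x$ be $x_1$-smooth, and let $t$ be its squarefull part. We may discard the $O(xx_1^{-1/2})$ integers with $t>x_1$, as well as those with $n\le x_1^s$. For the others we can write
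\[
n=tkp_1\cdots p_s,\qquad p_1>\dots>p_s>P(k),
\]
with pairwise coprime factors. Then $g(n)=g(t)+g(k)+\sum_iG(p_i)$.

Fix $t$, and fix powers of two $Y_i\le2x_1$ with $Y_i/2<p_i\le Y_i$. The integer $k$ is $Y_s$-smooth and at most
\[
X\coloneqq\frac{2^sx}{tY_1\cdots Y_s}=x^{1+o(1)}.
\]
By \eqref{eq:hua}, the number of corresponding $n$ with $g(n)\equiv a\pmod q$ is
\[
\ll\frac{xL^C}t\left(\frac{\Psi(X,Y_s)}{qX}+\frac{\Psi(X,Y_s)}{XY_s^D}\right).
\]
The first term in the parentheses is $O(q^{-1}L^{-C-s-1})$, by \eqref{eq:sm1}. For the second, write $Y_s=E^c$. If $1/(2D+2)\le c\le2$, then by \eqref{eq:sm2} it equals
\[
E^{-Dc-1/(2c)+o(1)}\le E^{-\sqrt{2D}+o(1)}.
\]
The same upper bound holds for smaller $c$ by the monotonicity of $\Psi$, and for larger $c$ because $\Psi(X,Y_s)\le X$. There are $O(L^s)$ choices of the $Y_i$, and the sum of $1/t$ over squarefull $t$ converges. The total is therefore
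\[
\ll\frac x{qL}+xE^{-\sqrt{2D}+o(1)}\ll\frac x{qL},
\]
as required.

For the second assertion, take $y\coloneqq\lfloor E^{1/\sqrt{2D}}\rfloor$, and let $\Psi^*$ be the number of squarefree $y$-smooth $n\le x$. Every integer is a square times a squarefree number. So \eqref{eq:dilate} gives, for each $T\ge1$,
\[
\Psi(x,y)\le T\Psi^*+\sum_{d>T}\Psi(x/d^2,y)\le T\Psi^*+O\big(T^{-1/2}\Psi(x,y)\big).
\]
Taking $T$ to be a large constant and using \eqref{eq:sm2}, we find that $\Psi^*\gg\Psi(x,y)=xE^{-\sqrt{D/2}+o(1)}$. On these integers $g(n)\ll Ly^D=E^{\sqrt{D/2}+o(1)}$. Hence some value of $g$ has at least $xE^{-\sqrt{2D}+o(1)}$ preimages up to $x$. For $q\ge E^{\sqrt{2D}+\epsilon}$ and large $x$, this exceeds $E^{\epsilon/2}x/q$. \qed

\end{document}
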